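\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[font=small,skip=4pt]{caption}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\setlist{noitemsep}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Cyclically 5-edge-connected snarks with circular flow number at least 14/3}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Apart from the Petersen graph, every snark known to have circular flow number $5$ has a cyclic $4$-edge-cut. Goedgebeur, Mattiolo and Mazzuoccolo asked whether this is unavoidable. The classical cyclically $5$-edge-connected families do not exceed $9/2$. We construct infinitely many cyclically $5$-edge-connected snarks with circular flow number at least $14/3$.

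In the first part of the paper, we use plane triangulations to assemble pieces of the Petersen graph, and we obtain an operation which widens the interval of flow values that cannot pass through a generalised edge. In the second part, we prove that the resulting graphs have cyclically $5$-edge-connected cubic expansions. The proofs do not use a computer. The question for the value $5$ itself remains open.
\end{abstract}

\section{Introduction}\label{intro}

For a real number $r\ge2$, a \textit{circular nowhere-zero $r$-flow} ($r$-CNZF) of a graph $G$ consists of an orientation and of edge values in $[1,r-1]$ such that inflow equals outflow at each vertex. The least $r$ for which one exists is the \textit{circular flow number} $\Phi_c(G)$, see~\cite{GTZ}. Tutte's $5$-flow Conjecture~\cite{Tu} says that $\Phi_c(G)\le5$ whenever $G$ is bridgeless. A cubic graph is \textit{cyclically $k$-edge-connected} if no set of fewer than $k$ edges separates two of its cycles. A \textit{snark} is a cyclically $4$-edge-connected cubic graph of girth at least $5$ which is not $3$-edge-colourable, that is, which has $\Phi_c>4$. By a theorem of Kochol~\cite{Ko04}, it is enough to prove Tutte's Conjecture for cyclically $6$-edge-connected snarks.

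Mohar~\cite{Mo} asked whether any snark other than the Petersen graph has circular flow number $5$. M\'a\v cajov\'a and Raspaud~\cite{MaRa} found infinitely many, and further constructions appear in~\cite{EMT,AKLM,GMM}. Lukot'ka and \v Skoviera~\cite{LuSk} realised every rational number in $(4,5]$ as the circular flow number of a snark. However, all known examples with value $5$, except the Petersen graph, have a cyclic $4$-edge-cut. Goedgebeur, Mattiolo and Mazzuoccolo therefore closed~\cite{GMM} with the following question.

\begin{problem}\label{prob:main}
Does any cyclically $5$-edge-connected snark besides the Petersen graph have circular flow number $5$?
\end{problem}

If all these snarks have circular flow number below $5$, then Tutte's Conjecture follows from Kochol's theorem. In the opposite direction little is known. The flower snark $J_{2k+1}$ has circular flow number $4+1/k$~\cite{LuSk08}, and the Goldberg, Loupekine, Celmins--Swart and double star snarks all have circular flow number at most $9/2$~\cite{GMM2}. The census of snarks of order at most $36$ in~\cite{GMM2} contains only one value strictly between $9/2$ and $5$, namely $14/3$. It occurs for $17$ snarks, whose cyclic connectivity is not listed in that table. We are not aware of any cyclically $5$-edge-connected snark, other than the Petersen graph, which has been shown to have $\Phi_c>9/2$.

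We do not settle Problem~\ref{prob:main}. Our main result, Theorem~\ref{theo:summary}, is that infinitely many cyclically $5$-edge-connected snarks satisfy $\Phi_c\ge14/3$. So the Petersen graph exceeds the rest of this class by at most $1/3$.

The obstacle to such a construction is the following. Known methods rely on a piece of the Petersen graph which lets only small flow values pass, and this piece is bounded by four edges. A better connected piece is available, but it only forbids values within $5-r$ of zero. We show that this weak restriction can be amplified: once the forbidden interval is wide enough, it can be widened repeatedly without creating small cuts.

Section~\ref{sect:edges} collects the facts on the Petersen graph that we need. Section~\ref{sect:construction} recalls earlier methods and introduces ours. The flow obstructions are proved in Section~\ref{sect:main}, and cyclic connectivity is treated in Section~\ref{sect:conn}. Section~\ref{sect:final} combines the two. The Appendix lists the steps of the final construction.

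\section{Generalised edges and the Petersen graph}\label{sect:edges}

Throughout the paper, $r$ is a real number with $9/2<r<5$, and
\[
\eps=5-r,\qquad \gamma=r-4 .
\]
Thus $\eps+\gamma=1$ and $0<\eps<1/2<\gamma<1$. For $x\in\R/r\Z$, we write $\|x\|$ for the distance from $x$ to $0$ on this circle. An \textit{$r$-flow} is a flow with values in $\R/r\Z$ in which every edge value has norm at least $1$. Reducing an $r$-CNZF modulo $r$ gives an $r$-flow. Hence a graph with no $r$-flow has $\Phi_c\ge r$.

The next notion is taken from~\cite{EMT,GMM}, except that we work with a fixed $r$ and with closed intervals.

\begin{definition}
A \textbf{generalised edge} $D$ is a graph with two distinguished vertices, its \textbf{terminals}. It \textbf{transmits} $x\in\R/r\Z$ if its edges can be oriented and given values of norm at least $1$ so that the net outflow is $x$ at one terminal, $-x$ at the other, and $0$ at all remaining vertices.
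\end{definition}

The set of transmitted values is symmetric. It is also closed, being a continuous image of a compact set.

Let $P$ be the Petersen graph. Fix a vertex $w$ of $P$ and call its neighbours $w_1,w_2,w_3$. We denote by $D_P$ the graph $P$ with terminals $w_1$ and $w_2$.

The following lemma is a quantitative form of the known fact that $P$ has no $2$-bisection; see~\cite{EMTb} for the relation between flows and bisections.

\begin{lemma}\label{lem:path}
Assign to each ordered pair $(a,b)$ of adjacent vertices of $P$ a real number $g(a,b)\in(0,r)$, with $g(a,b)+g(b,a)=r$. Suppose that $\sum_b g(a,b)=k_ar+\eta_a$ for each vertex $a$, where $k_a\in\{1,2\}$ and $\sum_a\eta_a=0$. Then, possibly after replacing $g$ by $r-g$ and $\eta$ by $-\eta$, there is a path $X$ on three vertices such that the values of the five arcs leaving $X$ add up to $r+\sum_{a\in X}\eta_a$.
\end{lemma}

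\begin{proof}
Summing over all vertices gives $\sum_a k_a=15$. So, if we colour $a$ with $k_a$, each colour appears five times.

We claim that some path on three vertices is monochromatic. Otherwise each $5$-cycle has exactly one monochromatic edge, since it has an odd number of them and no two are adjacent. There are twelve $5$-cycles and each edge lies on four, so there are exactly three monochromatic edges. But in a regular graph two vertex classes of equal size span equally many edges, so this number is even, a contradiction.

Replacing $g$ by $r-g$ exchanges the colours and changes the sign of $\eta$. We may therefore take a path $X$ of colour $1$. The sums at its vertices total $3r+\sum_{a\in X}\eta_a$, and its two edges account for $2r$.
\end{proof}

\begin{lemma}\label{lem:DP}
Every value $x$ transmitted by $D_P$ satisfies $\|x\|\ge\eps$.
\end{lemma}

\begin{proof}
Suppose that $D_P$ transmits a real number $x$ with $|x|<\eps$. Represent the value of each arc in $[1,r-1]$. The sum at each vertex lies in $[3,3r-3]$, so Lemma~\ref{lem:path} applies, with $\eta=\pm x$ at the terminals and $\eta=0$ elsewhere. It gives $5\le r+|x|<5$.
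\end{proof}

\begin{lemma}\label{lem:N}
Consider a flow of $P$ with values in $\R/r\Z$, in which all edges other than $ww_1$ and $ww_2$ have norm at least $1$. Let $x_i$ be the value of the arc $(w,w_i)$. Then $\|x_1\|\le\gamma$, or $\|x_2\|\le\gamma$, or $(x_1,x_2)=\pm(\alpha,\alpha')$ for some real numbers $\alpha,\alpha'>0$ with $\alpha+\alpha'\le1+\gamma$.
\end{lemma}

\begin{proof}
We may assume $x_1,x_2\ne0$. Represent all values in $(0,r)$ and apply Lemma~\ref{lem:path} with $\eta=0$. Up to a global change of sign, the five arcs leaving a path $X$ have total value $r<5$. So at least one of $ww_1,ww_2$ leaves $X$. If exactly one does, its value is at most $r-4=\gamma$.

Suppose that both do. Since $w$ is the only common neighbour of $w_1$ and $w_2$, we have $w\in X$. Then the values of $(w,w_1)$ and $(w,w_2)$ add up to at most $r-3=1+\gamma$.
\end{proof}

\section{Construction of graphs from plane triangulations}\label{sect:construction}

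\subsection{Known methods}

The constructions of~\cite{MaRa,EMT,GMM} use the Petersen graph minus an edge as a generalised edge. Only four edges leave its eight inner vertices, which is the source of the cyclic $4$-edge-cuts.

The generalised edge $D_P$ is the superedge of Kochol's superposition~\cite{Ko96}, where vertices of large degree are also replaced by cubic pieces, as we shall do in Section~\ref{sect:conn}. For $4$-flows, $D_P$ is as restrictive as an ordinary edge. For circular flows, the bound in Lemma~\ref{lem:DP} tends to $0$ as $r$ tends to $5$.

The graph $N=P-\{w,w_1,w_2\}$ is the building block of the Loupekine snarks, usually called a negator, and Lemma~\ref{lem:N} is a circular version of its colouring property. It has seven vertices, and consists of three internally disjoint paths of lengths $2,3,3$ with the same ends.

\subsection{A new method}

We describe how these pieces are joined by means of a plane triangulation. Planar duality then turns flows into colourings by points of a circle.

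\begin{definition}\label{def:scheme}
A \textbf{scheme} is a simple plane triangulation $\Gamma$ with at least four vertices, in which every edge is declared \textbf{thin} or \textbf{thick} and some faces are \textbf{marked}, so that:
\begin{enumerate}[label=(\roman*)]
\item every marked face has exactly one thin edge;
\item no thick edge lies on two marked faces;
\item no $4$-cycle consists of thin edges, and every triangle with at least two thin edges has three thin edges and bounds a face.
\end{enumerate}
The thin edge of a marked face is its \textbf{base}, and the opposite vertex is its \textbf{apex}.
\end{definition}

Given a scheme $\Gamma$ and a generalised edge $D$, we build a graph $\Gamma[D]$ from the dual $\Gamma^*$ in two steps.
\begin{itemize}
\item Replace the vertex of each marked face by a copy of $P-w$. Attach the duals of its two thick edges to $w_1$ and $w_2$, and the dual of its base to $w_3$.
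\item Replace the dual of each thick edge by a copy of $D$, identifying the terminals with the ends of that edge.
\end{itemize}

\begin{lemma}\label{lem:colouring}
Every $r$-flow of $\Gamma[D]$ yields a map $c\colon V(\Gamma)\to\R/r\Z$ with the following properties.
\begin{itemize}
\item If $ab$ is thin, then $\|c(a)-c(b)\|\ge1$.
\item If $ab$ is thick, then $\pm(c(a)-c(b))$ is the value transmitted by the corresponding copy of $D$.
\item If a marked face has apex $a$ and base $bb'$, then one of the following holds:
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item $\|c(a)-c(b)\|\le\gamma$ or $\|c(a)-c(b')\|\le\gamma$;
\item $\{c(b),c(b')\}=\{c(a)-\alpha,\,c(a)+\alpha'\}$ for some real numbers $\alpha,\alpha'>0$ with $\alpha+\alpha'\le1+\gamma$.
\end{enumerate}
\end{itemize}
\end{lemma}

\begin{proof}
Replace each copy of $D$ by one edge carrying the transmitted value. Contracting the copies of $P-w$ then gives a flow of $\Gamma^*$. By planar duality, its values are the differences of a map $c$ on $V(\Gamma)$, which has the first two properties.

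For a marked face, contract instead everything outside its copy of $P-w$ to a vertex $w$. This gives a flow of $P$ as in Lemma~\ref{lem:N}. Up to order and a common sign, $x_1$ and $x_2$ are $c(a)-c(b)$ and $c(b')-c(a)$. The third property follows.
\end{proof}

We need only the two schemes of Figure~\ref{fig:schemes}.

The scheme $\Gamma_1$ is obtained by joining both ends of an edge $pq$ to all vertices of a path $z'y'yz$, and then inserting a vertex $t$ in the face $qyz$ and a vertex $t'$ in the face $qy'z'$. The edges incident with $p$ or $q$ are thick. The thin edges form the facial triangles $yzt$ and $y'z't'$, joined by the edge $yy'$. The marked faces are
\[
qyy',\qquad pyz,\qquad py'z',\qquad qzt,\qquad qz't' .
\]

The scheme $\Gamma_2$ is the complete graph on $p,q,y,z$. Its only thin edge is $yz$, and its marked faces are $pyz$ and $qyz$.

Both schemes satisfy the conditions of Definition~\ref{def:scheme} by inspection.

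\begin{figure}[htb!]
\centering
\begin{tikzpicture}[scale=0.7,
 dot/.style={circle,draw,fill=white,inner sep=0pt,minimum size=15pt,font=\small}]
\coordinate (p) at (0,2.5);
\coordinate (q) at (0,-3);
\coordinate (y) at (1.5,0);
\coordinate (z) at (4.5,0);
\coordinate (t) at (2,-1);
\coordinate (yy) at (-1.5,0);
\coordinate (zz) at (-4.5,0);
\coordinate (tt) at (-2,-1);
\fill[gray!30] (q)--(y)--(yy)--cycle;
\fill[gray!30] (p)--(y)--(z)--cycle;
\fill[gray!30] (p)--(yy)--(zz)--cycle;
\fill[gray!30] (q)--(z)--(t)--cycle;
\fill[gray!30] (q)--(zz)--(tt)--cycle;
\draw (zz)--(yy)--(y)--(z) (y)--(t)--(z) (yy)--(tt)--(zz);
\foreach \v in {y,z,yy,zz} {\draw[line width=1.7pt] (p)--(\v)--(q);}
\draw[line width=1.7pt] (t)--(q)--(tt);
\draw[line width=1.7pt] (p) .. controls (7.5,2.5) and (7.5,-3) .. (q);
\node[dot] at (p) {$p$}; \node[dot] at (q) {$q$};
\node[dot] at (y) {$y$}; \node[dot] at (z) {$z$}; \node[dot] at (t) {$t$};
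\node[dot] at (yy) {$y'$}; \node[dot] at (zz) {$z'$}; \node[dot] at (tt) {$t'$};
\begin{scope}[shift={(9.5,-0.25)}]
\coordinate (p2) at (0,2.2);
\coordinate (q2) at (0,-2.2);
\coordinate (y2) at (-1.5,0);
\coordinate (z2) at (1.5,0);
\fill[gray!30] (p2)--(y2)--(q2)--(z2)--cycle;
\draw (y2)--(z2);
\draw[line width=1.7pt] (p2)--(y2)--(q2)--(z2)--cycle;
\draw[line width=1.7pt] (p2) .. controls (3.5,2.2) and (3.5,-2.2) .. (q2);
\node[dot] at (p2) {$p$}; \node[dot] at (q2) {$q$};
\node[dot] at (y2) {$y$}; \node[dot] at (z2) {$z$};
\end{scope}
\end{tikzpicture}
\caption{The schemes $\Gamma_1$ (left) and $\Gamma_2$ (right). Thick edges are bold and marked faces are shaded.}\label{fig:schemes}
\end{figure}

\begin{definition}
In $\Gamma_1[D]$, the copy of $D$ corresponding to $pq$ joins the vertices of the faces $pqz$ and $pqz'$. Detach this copy from the vertex of $pqz'$. We denote the resulting generalised edge by $D^+$. Its terminals are the freed end of the copy and the vertex of $pqz'$.
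\end{definition}

Identifying the terminals of $D^+$ gives back $\Gamma_1[D]$.

\section{Main results}\label{sect:main}

\subsection{Widening the forbidden interval}

\begin{proposition}\label{prop:widen}
Let $\gamma/2<\beta\le\gamma$, and suppose that every value transmitted by $D$ has norm at least $\beta$. Then every value transmitted by $D^+$ has norm at least $\beta+\eps$ or greater than $\gamma$.
\end{proposition}

\begin{proof}
Suppose that $D^+$ transmits a value of norm $x$, where $x<\beta+\eps$ and $x\le\gamma$. Identifying the terminals gives an $r$-flow of $\Gamma_1[D]$. Take $c$ as in Lemma~\ref{lem:colouring}, and write $a$ for $c(a)$. After a rotation and possibly a reflection of the circle, $p=0$ and $q=x$. The ends of every thick edge are at distance at least $\beta$. In particular
\[
\beta\le x\le\gamma<2\beta,\qquad x+\gamma<1+\beta,\qquad 1+\gamma-\beta<1+\beta .
\]
Since $x<2\beta$, every point of the interval $(-\beta,x+\beta)$ is at distance less than $\beta$ from $p$ or from $q$. So none of $y,y',z,z'$ lies in this interval. Put
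\[
U=[x+\beta,\,1+\beta),\qquad L=(x-1-\beta,\,-\beta].
\]
We have $U\subset(0,2)$ and $L\subset(-1,0)$, so these arcs are disjoint. Both have length $1-x<1$. The reflection $a\mapsto x-a$ exchanges $p$ with $q$ and $U$ with $L$.

\medskip
\emph{CLAIM:} Suppose that both ends of the base of a marked face belong to $\{y,y',z,z'\}$. If the apex is $q$, then one of them lies in $U$. If the apex is $p$, then one of them lies in $L$.

\emph{Proof of the Claim:} By the reflection, it suffices to treat the apex $q$. In case (M1), one end lies in $[x-\gamma,x+\gamma]$. As $x-\gamma>-\beta$, it lies in $[x+\beta,x+\gamma]\subset U$.

In case (M2), the ends are $x-\alpha$ and $x+\alpha'$, and both are outside $(-\beta,x+\beta)$. Hence $x-\alpha\le-\beta$, and
\[
x+\beta\le x+\alpha'=(x-\alpha)+(\alpha+\alpha')\le-\beta+1+\gamma<1+\beta .
\]
So $x+\alpha'\in U$, and the Claim is proved.

\medskip
Apply the Claim to the face $qyy'$. By the symmetry of $\Gamma_1$, we may assume $y\in U$. Apply it next to the face $pyz$. Since $y\notin L$, we obtain $z\in L$.

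Now consider the face $qzt$. We show that $t\in U$.

Suppose that (M1) holds. We have $x-z\in[x+\beta,1+\beta)\subset(\gamma,2)$, so $\|z-q\|>\gamma$. Thus $\|t-q\|\le\gamma$. Since $qt$ is thick,
\[
t\in[x-\gamma,\,x-\beta]\cup[x+\beta,\,x+\gamma].
\]
In the first interval we would have $0<t-z<1$, which is impossible because $zt$ is thin. The second interval is contained in $U$.

Suppose that (M2) holds, so that $\{z,t\}=\{x-\alpha,x+\alpha'\}$. Here $x+\alpha'\in(0,3)$ and $x-\alpha\in(-2,1)$, while $z\in(-1,0)$. As $r>4$, it follows that $z=x-\alpha$ as real numbers, and $t=x+\alpha'$. Since $qt$ is thick, $\alpha'\ge\beta$. Moreover $t=z+\alpha+\alpha'\le-\beta+1+\gamma<1+\beta$. Again $t\in U$.

So $y$ and $t$ both lie in an arc of length less than $1$. This is a contradiction, because $yt$ is thin.
\end{proof}

\subsection{A graph with no $r$-flow}

\begin{proposition}\label{prop:close}
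If every value transmitted by $D$ has norm greater than $\gamma$, then $\Gamma_2[D]$ has no $r$-flow.
\end{proposition}

\begin{proof}
Otherwise take $c$ as in Lemma~\ref{lem:colouring}. The ends of each thick edge are at distance greater than $\gamma$. So both marked faces satisfy (M2), with $\alpha,\alpha'>\gamma$. That is, each of $c(p)$ and $c(q)$ lies on an arc of length at most $1+\gamma$ between $c(y)$ and $c(z)$, at distance greater than $\gamma$ from both ends.

Only one of the two arcs between $c(y)$ and $c(z)$ can be so short, because $r=4+\gamma>2(1+\gamma)$. Therefore $\|c(p)-c(q)\|<1-\gamma<\gamma$. This is a contradiction, because $pq$ is thick.
\end{proof}

\section{Cyclic connectivity}\label{sect:conn}

The graphs $\Gamma[D]$ are not cubic. We now show that they can be turned into cyclically $5$-edge-connected cubic graphs.

For a vertex set $X$, let $\partial X$ be the set of edges with exactly one end in $X$. A vertex is \textit{big} if its degree is at least $5$. A set $X$ is \textit{trivial} if it consists of vertices of degree $3$ and induces a forest. The empty set is trivial.

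\begin{definition}
A loopless graph is \textbf{solid} if every vertex has degree $3$ or is big, and whenever $|\partial X|\le4$, either $X$ or its complement is trivial.

A loopless generalised edge is \textbf{solid} if:
\begin{enumerate}[label=(\alph*)]
\item every vertex other than the terminals has degree $3$ or is big;
\item $|\partial X|\ge3$ for every set $X$ containing exactly one terminal;
\item every set $X$ containing no terminal and satisfying $|\partial X|\le4$ is trivial.
\end{enumerate}
\end{definition}

\subsection{The constructions preserve solidity}

\begin{lemma}\label{lem:count}
Let $X$ be a set of vertices of degree $3$ which induces a connected subgraph. Suppose that every cycle of this subgraph lies in one of a family of disjoint copies of $N$. If $|\partial X|\le4$, then $X$ induces a tree.
\end{lemma}

\begin{proof}
Let $\rho$ be the cycle rank of the subgraph, so that $|\partial X|=|X|+2-2\rho$. The number $\rho$ is the sum of the cycle ranks of its intersections with the copies of $N$. A subgraph of $N$ has at least $5$ vertices if its cycle rank is $1$, and $7$ vertices if its cycle rank is $2$. So $\rho\ge1$ implies $|X|\ge2\rho+3$, and hence $|\partial X|\ge5$.
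\end{proof}

It follows that $D_P$ is solid. Indeed, (a) is clear and (b) holds because $P$ is $3$-edge-connected. For (c), note that $P-\{w_1,w_2\}$ is $N$ with a pendant vertex, and apply Lemma~\ref{lem:count} to each component of $X$.

\begin{lemma}\label{lem:solid}
If $D$ is solid, then $\Gamma[D]$ is solid for every scheme $\Gamma$, and $D^+$ is solid.
\end{lemma}

\begin{proof}
Call the copies of $w_1$ and $w_2$ in the marked faces \textit{joints}, and call a face \textit{thin} if its three edges are thin. By (b), the terminals of $D$ have degree at least $3$. So the joints are big, and so are the vertices of the unmarked faces which are not thin. These are exactly the terminals of the copies of $D$. Every other vertex has degree $3$ or is an inner vertex of a copy of $D$. This proves the degree condition.

Let $X$ be a set of vertices of $\Gamma[D]$. We say that an unmarked face \textit{belongs to} $X$ if its vertex lies in $X$. A marked face belongs to $X$ if at least two of its vertices $w_1,w_2,w_3$ lie in $X$. Let $Z$ be the set of edges of $\Gamma$ for which exactly one incident face belongs to $X$. Then $Z$ is an edge-disjoint union of cycles.

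Take $e\in Z$, and consider the two vertices of $\Gamma[D]$ at which the dual of $e$ is attached. If $X$ separates them, we assign to $e$ its dual edge when $e$ is thin, and three edges of $\partial X$ in its copy of $D$ when $e$ is thick. Otherwise, one of these two vertices is some $w_i$ in a marked face, and $X$ separates it from both other vertices $w_j$ of that face. We then assign to $e$ two edges of $\partial X$ in this copy of $P-w$, which is $2$-edge-connected. Each marked face has at most one such $w_i$, so no edge is assigned twice. Thus
\begin{equation}\label{eq:weight}
|\partial X|\ \ge\ |\{e\in Z: e\text{ thin}\}|+2\,|\{e\in Z: e\text{ thick}\}| .
\end{equation}

Now suppose that $|\partial X|\le4$. By~\eqref{eq:weight} and condition (iii), $Z$ is empty or is the boundary of a thin face. Replacing $X$ by its complement if necessary, we may assume that no face belongs to $X$, except possibly one thin face.

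Suppose that a joint lies in $X$. Then its copy of $P-w$ contains at least two edges of $\partial X$. By (ii), the copy of $D$ at this joint leads to an unmarked face. That face is not thin, so its vertex is outside $X$, and the copy of $D$ contains three more edges of $\partial X$. This contradicts $|\partial X|\le4$. Therefore $X$ contains no terminal of any copy of $D$.

Each component of $X$ has at most four outgoing edges. A component inside a copy of $D$ is trivial by (c). Any other component consists of vertices of copies of $N$ and vertices of thin faces. Only one edge goes from a copy of $N$ to a vertex which is not a joint, and by (iii) no two thin faces are adjacent. So every cycle of such a component lies in a copy of $N$, and the component is trivial by Lemma~\ref{lem:count}. Hence $\Gamma[D]$ is solid.

It remains to consider $D^+$. Conditions (a) and (c) follow from the solidity of $\Gamma_1[D]$, because identifying the terminals of $D^+$ produces a big vertex. For (b), let $X$ contain exactly one terminal. If $X$ separates the two ends of the detached copy of $D$, then $|\partial X|\ge3$. Otherwise $X$ separates the vertices of the faces $pqz$ and $pqz'$. Defining $Z$ as above, we have $pq\in Z$, so $Z$ contains another path from $p$ to $q$. The first and last edges of this path are distinct and thick. The assignment above, applied to these two edges, gives $|\partial X|\ge4$.
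\end{proof}

\subsection{Expansion to a cubic graph}

\begin{lemma}\label{lem:expand}
Let $H$ be a solid graph with at least one big vertex. Then $H$ is a contraction of infinitely many cyclically $5$-edge-connected cubic graphs of girth at least $5$.
\end{lemma}

\begin{proof}
For each big vertex $h$, choose a cyclically $5$-edge-connected cubic graph with an induced matching of size $\deg(h)$. Any sufficiently large flower snark~\cite{Is} will do. Subdivide each edge of the matching once, call the new vertices \textit{sockets}, and denote the resulting graph by $K_h$. Replace $h$ by $K_h$, attaching the edges at $h$ to distinct sockets. We obtain a cubic graph $G$, which can be made arbitrarily large.

Let $X\subseteq V(G)$ with $|\partial X|\le4$. We prove that $X$ or its complement induces a forest.

Call $h$ \textit{split} if $K_h$ meets both $X$ and its complement. In this case let $d_h$ be the number of edges of $K_h$ in $\partial X$. Since $d_h\le4$, one of the two parts of $K_h$, say $A_h$, induces a forest. A component of $A_h$ with $m$ vertices other than sockets has $m+2$ outgoing edges in $K_h$. So $m\le2$, and the component contains at most one socket, because the matching is induced. Let $a_h$ be the number of sockets in $A_h$. It follows that
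\[
d_h\ge2\qquad\text{and}\qquad d_h-a_h\ge1,
\]
and that equality in either inequality forces $A_h$ to be a single socket.

Move every $A_h$ to the other side of the cut. This gives a set $X'$ of vertices of $H$ with
\[
|\partial X'|\le4-\sum_{h\text{ split}}(d_h-a_h).
\]
Since $H$ is solid, we may assume that $X'$ is trivial, complementing $X$ and $X'$ if necessary. Then $X$ is the union of $X'$ and the sets $A_h$. There are three cases.
\begin{itemize}
\item No vertex is split. Then $X=X'$ induces a forest.
\item Some vertex is split and $X'\ne\emptyset$. Then $|\partial X'|\ge3$. So exactly one vertex $h$ is split, $A_h$ is a single socket, and $X'$ is a single vertex.
\item Some vertex is split and $X'=\emptyset$. As $\sum d_h\le4$, either $X=A_h$ for one $h$, or $X$ consists of two sockets.
\end{itemize}
Each socket has only one edge outside its own $K_h$, so $X$ induces a forest in every case. Thus $G$ is cyclically $5$-edge-connected.

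Finally, the vertex set of a cycle of length at most $4$ has at most four outgoing edges. Its complement would induce a forest, and hence have at most two vertices. This is impossible when $G$ has more than six vertices.
\end{proof}

\section{Final remarks}\label{sect:final}

We can now collect our results.

\begin{theorem}\label{theo:summary}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There are infinitely many cyclically $5$-edge-connected snarks $G$ with $\Phi_c(G)\ge14/3$.
\item Let $9/2<r<5$. If some solid generalised edge transmits no value of norm at most $(r-4)/2$, then infinitely many cyclically $5$-edge-connected snarks have no $r$-CNZF.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $H=\Gamma_2[D_P^+]$. This graph does not depend on $r$, and it is solid by Lemma~\ref{lem:solid}.

Let $9/2<r<14/3$, so that $\gamma/2<\eps<\gamma$. By Lemma~\ref{lem:DP}, we can apply Proposition~\ref{prop:widen} to $D_P$ with $\beta=\eps$. Since $2\eps>\gamma$, every value transmitted by $D_P^+$ has norm greater than $\gamma$. By Proposition~\ref{prop:close}, $H$ has no $r$-flow. As $r$ can be taken arbitrarily close to $14/3$, we obtain $\Phi_c(H)\ge14/3$.

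Contraction does not increase the circular flow number. So the cubic graphs given by Lemma~\ref{lem:expand} have $\Phi_c\ge14/3$, and in particular they are snarks.

(2) Let $D$ be the given generalised edge. Its set of transmitted values is closed, so it satisfies the hypothesis of Proposition~\ref{prop:widen} for some $\beta\in(\gamma/2,\gamma]$. Replace $D$ by $D^+$ repeatedly. Each step preserves solidity. It either increases $\beta$ by $\eps$ or produces a generalised edge all of whose transmitted values have norm greater than $\gamma$. The latter happens after finitely many steps. We conclude by Proposition~\ref{prop:close} and Lemmas~\ref{lem:solid} and~\ref{lem:expand}.
\end{proof}

We have not determined the exact circular flow numbers of these snarks, and we have no evidence that any of them reaches $5$.

The constant $14/3$ is the solution of $5-r=(r-4)/2$. It marks the point at which the interval forbidden by $D_P$ becomes too short for Proposition~\ref{prop:widen}. By part (2) of the theorem, a solid generalised edge which forbids a longer interval would improve the bound. We therefore propose an intermediate step towards Problem~\ref{prob:main}.

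\begin{problem}
Is there a cyclically $5$-edge-connected snark, other than the Petersen graph, with circular flow number greater than $14/3$?
\end{problem}

All our snarks contain $5$-cycles. In view of~\cite{Ko04}, the next level of connectivity is the relevant one for Tutte's Conjecture.

\begin{problem}
Is there a cyclically $6$-edge-connected snark with circular flow number greater than $9/2$?
\end{problem}

\section*{Appendix}

We list the steps which lead to the snarks of Theorem~\ref{theo:summary}(1).
\begin{enumerate}
\item The generalised edge $D_P$ has $8$ inner vertices.
\item The scheme $\Gamma_1$ has $5$ marked faces, $7$ unmarked faces and $11$ thick edges. So $\Gamma_1[D_P]$ has $5\cdot9+7+11\cdot8=140$ vertices, and $D_P^+$ has $139$ inner vertices.
\item The scheme $\Gamma_2$ has $2$ marked faces, $2$ unmarked faces and $5$ thick edges. So $H=\Gamma_2[D_P^+]$ has $2\cdot9+2+5\cdot139=715$ vertices.
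\item Each big vertex of $H$ is replaced by a subdivided flower snark, as in Lemma~\ref{lem:expand}. Different choices give the infinite family.
\end{enumerate}
No attempt has been made to minimise the order.

\end{document}
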